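# Algebraic order with a time-dependent exponent after a quench from free to hard-core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Bose condensate that is suddenly made impenetrable relaxes to a generalized Gibbs ensemble (GGE) with exponentially decaying coherence. We determine how the initial long-range order is lost. At every time $t>0$ it is replaced by algebraic order: at density $n$, the one-body density matrix decays as $A(t)(2nx)^{-32n^2t/\pi}$ with $A(t)>0$. We prove this law together with its extension to all multipoint bosonic correlations. The zero-momentum peak stops diverging at the finite time $\pi/(32n^2)$. We also prove that the state of any bounded interval approaches the GGE in trace norm at the sharp rate $t^{-3}$, and we compute the coefficient for the one-body density matrix.

---

Cold atomic gases in one dimension can be followed for long times under nearly unitary evolution [1]. After a quench in an integrable gas, local observables are expected to relax to a GGE [2]. One of the few continuum problems in which this process can be studied exactly is the quench from free to hard-core bosons. Kormos, Collura and Calabrese [3] computed its dynamical density-density correlation and showed that it tends to the GGE value. They left open the time dependence of the bosonic correlations, which measure coherence and involve a Jordan–Wigner string.

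Later work has gone in two directions. At finite coupling, the stationary state is known [4], and the dynamics has been studied by quench-action sums [5], a strong-coupling expansion [6], the quasiparticle picture [7] and Monte Carlo sampling [8]. In the hard-core limit, De Nardis and Caux [9] expressed the one-body density matrix as a difference of two Fredholm Pfaffians, a formula later extended to anyons [10]. Their numerical evaluation suggested relaxation as $t^{-7/6}$, whereas Ref. [5] argued for a general $t^{-3}$ law. To our knowledge, the large-distance behavior at finite time has not been derived, so the fate of the condensate has remained undetermined.

Here we obtain this behavior for all bosonic correlations and at every time. We also extend the relaxation result of Ref. [3] from one correlation function to the whole local state, with its exact rate.

***The model.*** We take $N$ bosons on the ring $[-L/2,L/2]$, with $\hbar=2m=1$ and

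$$
H=\int dx\,\big[\partial_x\phi^\dagger\partial_x\phi+c\,\phi^\dagger\phi^\dagger\phi\phi\big].
$$

The initial wave function is the $c=0$ ground state $L^{-N/2}$, and the evolution has $c=\infty$. The thermodynamic limit (TDL), $N,L\to\infty$ at fixed $n=N/L$, is always taken first. We write $\kappa=2n$.

At $c=\infty$ the Hamiltonian is the Laplacian with Dirichlet conditions where two particles meet. These configurations have measure zero, so the initial state needs no regularization. Let $N_E$ be the number of particles in a set $E$. The fermion $\psi(x)=(-1)^{N_{(-L/2,x)}}\phi(x)$ evolves freely, with periodic boundary conditions for odd $N$ and antiperiodic ones for even $N$ [11].

Put $\phi^+=\phi^\dagger$ and $\phi^-=\phi$, and likewise for $\psi$. For points $z_1<\dots<z_{2p}$ and signs $s_j$ with zero sum, we study

$$
G_s(z;t)=\big\langle :\!\phi^{s_1}(z_1)\cdots\phi^{s_{2p}}(z_{2p})\!:\big\rangle_t .
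$$

The one-body density matrix is $g_1(x,t)=\langle\phi^\dagger(0)\phi(x)\rangle_t$. Set $E=\bigcup_{j=1}^p(z_{2j-1},z_{2j})$ and $\tau_s=s_1s_3\cdots s_{2p-1}$. Pairing the strings gives

$$
:\!\prod_j\phi^{s_j}(z_j)\!:\;=\tau_s:\!\prod_j\psi^{s_j}(z_j)\,e^{-2N_E}\!:, \tag{1}
$$

and the same identity holds with $\phi$ and $\psi$ interchanged. Here $:\!e^{-2N_E}\!:\,=(-1)^{N_E}$, and $\tau_s$ contains one minus sign for each string that starts at an annihilation operator.

***Summary of the results.***

**(i) The local state.** Let $\omega_t$ be the Gaussian fermionic state with $\omega_t(\psi^\dagger(x)\psi(y))=C(x-y)$ and $\omega_t(\psi(x)\psi(y))=B_t(x-y)$, where

$$
C(r)=ne^{-\kappa|r|},\qquad B_t(r)=\int\frac{dk}{2\pi}e^{ikr}b_t(k),\qquad b_t(k)=\frac{-i\kappa k\,e^{-2ik^2t}}{k^2+\kappa^2}. \tag{2}
$$

In the TDL, the reduced density matrix of any bounded interval $I$ converges in trace norm to a limit $\rho_I(t)$ that agrees with $\omega_t$ on all number-conserving observables. The correlations below are those of this limit. The GGE is obtained by setting $B=0$.

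The term that violates Wick's theorem in Ref. [3] is thus the anomalous contraction $|B_{(t_1+t_2)/2}|^2$. This pair structure is implicit in Refs. [4,9]. We prove it because the next two results rest on it.

**(ii) Algebraic order.** This is our main result. Define

$$
\eta(t)=\frac{32n^2t}{\pi}.
$$

There is a continuous, strictly positive function $A(t)$, given in Eq. (13), with $A(0)=n$ and the following property. For every $p$, as the smallest gap $d=\min_j(z_{j+1}-z_j)$ tends to infinity,

$$
\boxed{\;G_s(z;t)=A(t)^p\prod_{i<j}\big[2n(z_j-z_i)\big]^{(-1)^{j-i}\eta(t)}\,\big(1+o(1)\big).\;} \tag{3}
$$

The error is uniform in the ratios of the gaps and for $t$ in any bounded interval $[0,t_0]$. In particular,

$$
g_1(x,t)\sim A(t)\,(2nx)^{-32n^2t/\pi},\qquad x\to\infty. \tag{4}
$$

At no finite time, therefore, does the tail take the GGE form $ne^{-2nx}$. The condensate fraction vanishes in the TDL for every $t>0$ (Appendix A.1).

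Integrating Eq. (4), the occupation of the flat mode in a window of length $\ell\to\infty$ is

$$
2\int_0^\ell\Big(1-\frac x\ell\Big)g_1\,dx\;\sim\;
\begin{cases}
\dfrac{A}{n}\,\dfrac{(2n\ell)^{1-\eta}}{(1-\eta)(2-\eta)}, & t<t_*,\\[3mm]
\dfrac An\,\ln(n\ell), & t=t_*,
\end{cases}
\qquad t_*=\frac{\pi}{32n^2}. \tag{5}
$$

The bosonic momentum distribution is thus unbounded near $k=0$ for $t\le t_*$. For $t>t_*$ it is bounded and continuous, because $g_1$ is integrable.

Equation (3) differs from the Luttinger-liquid form, in which the exponents carry the signs $s_is_j$. Here the signs depend only on the order of the points. For example, $\langle\phi^\dagger(0)\phi^\dagger(x)\phi(y)\phi(y+x)\rangle_t$ stays away from zero as $y\to\infty$, at any sufficiently large fixed $x$. Pairs keep true long-range order after single particles have lost it.

**(iii) Relaxation.** For an interval of length $\ell$ and $t\ge\ell^2$,

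$$
\|\rho_I(t)-\rho_I^{\rm GGE}\|_1\le c_0\,\frac{\ell^4}{n^2t^3}, \tag{6}
$$

where $c_0$ is a numerical constant. The power of $t$ is optimal. At fixed $x>0$,

$$
g_1(x,t)=ne^{-\kappa x}\Big[1+\frac{F(\kappa x)}{128\pi\kappa^6t^3}+O(t^{-4})\Big], \tag{7}
$$

$$
F(\xi)=\tfrac13\xi^4+\tfrac83\xi^3+8\xi^2+8\xi+8+\big(\tfrac23\xi^3+4\xi^2-8\big)\cos\xi-\big(4\xi^2+16\xi+8\big)\sin\xi .
$$

This proves the exponent predicted in Ref. [5] for the hard-core quench, and shows that the $t^{-7/6}$ law of Ref. [9] is not asymptotic.

***Fermionic correlations.*** Equation (1), with bosons and fermions interchanged, gives in the initial state

$$
\Big\langle\prod_j\psi^{s_j}(z_j)\Big\rangle_0=\tau_s\frac{N!}{(N-p)!\,L^p}\Big(1-\frac{2|E|}{L}\Big)^{N-p}\longrightarrow\tau_s\,n^pe^{-\kappa|E|}. \tag{8}
$$

We use the identity $\mathrm{Pf}[a_ia'_j]_{i<j}=a_1a'_2a_3a'_4\cdots$, familiar from annihilating Brownian motions [12]. It follows by induction on expanding along the first row, since all terms after the first cancel in pairs.

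Choose $a_i=s_ine^{\kappa z_i}$ and $a'_j=e^{-\kappa z_j}$. The limit in Eq. (8) is then Wick's theorem with contractions $C$ and $B_0(r)=n\,\mathrm{sgn}(r)e^{-\kappa|r|}$. Free evolution gives Eq. (2), and Appendix A.1 completes the proof of (i).

In real space,

$$
B_t(r)=n\,\mathrm{erf}\frac{r}{\sqrt{8it}}-n^2\int dy\,e^{-\kappa|y|}\,\mathrm{erf}\frac{r-y}{\sqrt{8it}} .
$$

This is uniformly bounded, and continuous except at $r=t=0$. Expanding the string in Eq. (1), as in Lenard's work [13], we obtain

$$
G_s=\tau_s\sum_{q\ge0}\frac{(-2)^q}{q!}\int_{E^q}d^qy\;\omega_t\Big(:\!\prod_j\psi^{s_j}(z_j)\prod_{a=1}^q\psi^\dagger(y_a)\psi(y_a)\!:\Big). \tag{9}
$$

Each integrand is a Pfaffian with bounded entries. By Hadamard's inequality the series converges absolutely, and it is continuous in $z$ and in $t\ge0$. As an auxiliary device, we also use Eq. (9) to define $G_s$ when $\sum_js_j\ne0$.

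***The bosonic correlations at large distance.*** The exponent has a simple interpretation, in the spirit of the quasiparticle formula for the Ising order parameter [14]. The quench creates pairs $\pm k$ with occupation $\kappa^2/(k^2+\kappa^2)$. The mean number of pairs with exactly one member in $(0,x)$ is

$$
\int\frac{dk}{2\pi}\frac{\kappa^2}{k^2+\kappa^2}\min(x,4|k|t)\simeq\frac\eta2\ln x .
$$

Each such pair flips the sign of the string, and a Poisson average gives $x^{-\eta}$. This argument is heuristic, and the proof does not use it.

*Reduction to a determinant.* Regard $L^2(\mathbb R)$ as a real Hilbert space with $(f,g)=\mathrm{Re}\int\bar fg$. Transposes, traces and determinants in this section refer to that space. For the Majorana fields $\gamma(f)=\int(f\psi^\dagger+\bar f\psi)$, Eq. (2) reads

$$
\omega_t\big(\gamma(f)\gamma(g)\big)=(f,g)+i(f,Jg),\qquad J=-i(1+K),\qquad Kg=-2C*g+2B_t*\bar g .
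$$

At $t=0$, the operator $1+K$ acts on real functions as the Fourier multiplier $(k-i\kappa)/(k+i\kappa)$, and on imaginary functions as its inverse. At time $t$ it is conjugated by $e^{-ik^2t}$. Hence $J$ is orthogonal as well as antisymmetric.

Let $P$ project on $L^2(E)$, and put $J_E=PJP$ and $H_E=(1-P)KP$. Orthogonality gives

$$
J_E^TJ_E=-J_E^2=1-H_E^TH_E. \tag{10}
$$

For unit complex numbers $\zeta_j$, write $\zeta_j^+=\zeta_j$ and $\zeta_j^-=\bar\zeta_j$, and form the real quantity $\mathcal G(\zeta)=\sum_sG_s\prod_j\zeta_j^{s_j}$. Let $f_j=i\zeta_j\delta_{z_j}$ for odd $j$ and $f_j=\zeta_j\delta_{z_j}$ for even $j$. Appendix A.2 shows that

$$
\mathcal G^4=\det(\mathcal J^T\mathcal J),\qquad
\mathcal J=\begin{pmatrix}J_E&\beta\\-\beta^T&M\end{pmatrix}\ \text{ on }L^2(E)\oplus\mathbb R^{2p}. \tag{11}
$$

The columns of $\beta$ are $-iPKf_j$. The matrix $M$ has zero diagonal and $M_{ij}=(f_i,-iKf_j)$ otherwise. Both are bounded uniformly in $z$ and $t$.

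*The edge mode.* As in the Ising model [15], the order is carried by a zero mode at each end of a string. Write $J_+$ and $H_+$ for the operators with $E=(0,\infty)$. By Appendix A.3, $H_+$ lies in the Schatten class $S_4$ and is continuous in $t\ge0$ in that norm. We claim that *for every $t\ge0$ the kernel of $J_+$ is one-dimensional, and its normalized vector $u_t$ has $u_t(0)\neq0$.*

At $t=0$, a real zero mode solves $u(y)=2\kappa\int_y^\infty e^{-\kappa(y'-y)}u(y')\,dy'$, so $u_0=\sqrt{2\kappa}\,e^{-\kappa y}$. An imaginary zero mode solves the homogeneous Volterra equation $u(y)=2\kappa\int_0^ye^{-\kappa(y-y')}u(y')\,dy'$, so it vanishes.

The dimension of the kernel stays odd at later times, by the standard mod-2 index argument [16]. Indeed, Eq. (10) makes the spectrum of $-J_+^2$ discrete near zero. The spectral subspace near zero has locally constant dimension in $t$, and the antisymmetric operator $J_+$ has even rank on it.

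It remains to show that a zero mode with $u(0)=0$ vanishes. We use a positivity argument similar to the vanishing lemmas of inverse scattering [17]. Extend $u$ by zero to $y<0$. The symbols of $K$ are $O(1/k)$, so $K$ maps $L^2$ into the Sobolev space $H^1$. Since $u=-Ku$ on $y>0$, the boundary value $u(0)$ is well defined, and $u(0)=0$ implies $u\in H^1(\mathbb R)$.

The function $g=(1+K)u$ is then in $H^1(\mathbb R)$ and vanishes on $y>0$. As $u$ and $g$ live on opposite half-lines,

$$
0=(u',g')-\kappa^2(u,g)=\mathrm{Re}\int\frac{dk}{2\pi}(k^2-\kappa^2)\Big[\frac{k^2-\kappa^2}{k^2+\kappa^2}|\hat u(k)|^2+2b_t(k)\,\overline{\hat u(k)\hat u(-k)}\Big]. \tag{12}
$$

The second term is absolutely integrable and odd in $k$, so it drops out. The first is nonnegative, which forces $u=0$.

Thus $u\mapsto u(0)\in\mathbb C$ is injective on the kernel. The real dimension of the kernel is at most two and is odd, so it equals one. This proves the claim.

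By Eq. (10), $1$ is a simple eigenvalue of $H_+^TH_+$. Call the other eigenvalues $\mu_a<1$. They are square summable, so $D(t)=\prod_a(1-\mu_a)e^{\mu_a}$ converges and is positive. Continuity in $S_4$ makes $D$, the spectral gap below $1$, and $\pm u_t$ continuous in $t$. The amplitude in Eq. (3) is

$$
A(t)=|\Phi(t)|^2,\qquad \Phi(t)=\tfrac12\,u_t(0)\,D(t)^{1/4}\,e^{(2-\sigma(t))/8}, \tag{13}
$$

where $\sigma(t)$ is the explicit integral (16) below.

*The logarithm.* The exponent comes from the trace

$$
\mathrm{tr}\,H_E^TH_E=8\int_E dy\int_{E^c}dy'\,w(y-y'),\qquad w=C^2+|B_t|^2 .
$$

Let $S_t(q)=\int(1-\cos qr)\,w(r)\,dr$. The indicator function of $E$ satisfies

$$
|\hat 1_E(q)|^2=\frac{2}{q^2}\sum_{i<j}(-1)^{j-i+1}\big[1-\cos q(z_j-z_i)\big].
$$

Plancherel's theorem therefore gives

$$
\mathrm{tr}\,H_E^TH_E=\sum_{i<j}(-1)^{j-i+1}\,\Sigma(z_j-z_i),\qquad \Sigma(x)=\frac{16}\pi\int_0^\infty\frac{dq}{q^2}(1-\cos qx)S_t(q). \tag{14}
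$$

The Fourier transform of $|B_t|^2$ is $\int\frac{dk}{2\pi}b_t(k)\overline{b_t(k+q)}$. For $q>0$ we close the contour on the poles $k=i\kappa$ and $k=-q+i\kappa$. Adding the transform of $C^2$, we find

$$
S_t(q)=\frac\kappa2-\frac{\kappa^2}{q^2+4\kappa^2}\Big\{\kappa+e^{-4\kappa qt}\Big[\kappa\cos2q^2t-\frac{q^2+2\kappa^2}{q}\sin2q^2t\Big]\Big\}. \tag{15}
$$

This function is bounded and equals $2\kappa^2tq+O(q^2)$ at small $q$. Hence

$$
\sigma(t)=\frac{16}\pi\int_0^\infty\frac{dq}{q^2}\Big[S_t(q)-2\kappa^2t\,q\,e^{-q/\kappa}\Big] \tag{16}
$$

converges, and its integrand is continuous in $t$ as an element of $L^1$. Now use $\int_0^\infty(1-\cos qx)e^{-q/\kappa}dq/q=\frac12\ln(1+\kappa^2x^2)$ and the Riemann–Lebesgue lemma. Uniformly for $t\le t_0$,

$$
\Sigma(x)=4\eta\ln(\kappa x)+\sigma(t)+o(1). \tag{17}
$$

At $t=0$ we have $\sigma=2$, and $H_+$ has rank one, so $D=1$. Since $u_0(0)^2=4n$, Eq. (13) gives $A(0)=n$, as it must.

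*Assembling the factors.* Place an edge mode at each endpoint, with $u_j(y)=u_t(y-z_j)$ for odd $j$ and $u_j(y)=iu_t(z_j-y)$ for even $j$. The second form is a zero mode because $B_t$ is odd, so that $g(y)\mapsto ig(-y)$ commutes with $K$.

Appendix A.3 proves that the endpoints decouple as $d\to\infty$, uniformly for $t\le t_0$, in the following sense.

- Exactly $2p$ eigenvalues of $H_E^TH_E$ tend to $1$. Their eigenspace $\mathcal Z$ has an orthonormal basis $e_j$ with $\|e_j-u_j\|\to0$.
- The other eigenvalues $\mu$ stay away from $1$, and $\prod(1-\mu)e^{\mu}\to D^{2p}$.

By Eq. (10), $J_E$ preserves $\mathcal Z$. Its restriction $\varepsilon$ to $\mathcal Z$ tends to zero, and its restriction $J'$ to the orthogonal complement has a uniformly bounded inverse. Let $R$ denote the product over $i<j$ in Eq. (3). Since $\sum_{i<j}(-1)^{j-i+1}=p$, Eqs. (14) and (17) give

$$
\det(J'^TJ')=D^{2p}\,e^{2p-\mathrm{tr}H_E^TH_E}\,(1+o(1))=D^{2p}e^{p(2-\sigma)}R^4\,(1+o(1)). \tag{18}
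$$

Taking the Schur complement of $J'$ in Eq. (11), we obtain

$$
\mathcal G^4=\det(J'^TJ')\,\Big[\det\begin{pmatrix}\varepsilon&v\\-v^T&M'\end{pmatrix}\Big]^2,\qquad v_{ij}=(e_i,-iKf_j),
$$

where $M'$ is uniformly bounded. The last determinant is therefore $(\det v)^2+o(1)$.

The operator $-iK$ is antisymmetric and maps $L^2$ boundedly into continuous functions vanishing at infinity. Hence $v_{ij}=(iKu_i,f_j)+o(1)$, which tends to zero for $i\ne j$. On the diagonal, $(Ku_j)(z_j)=-u_j(z_j)$ gives $|v_{jj}|\to|\mathrm{Re}\,\bar\zeta_ju_t(0)|$. Combining this with Eqs. (13) and (18),

$$
|\mathcal G(\zeta)|/R=\prod_{j=1}^{2p}\big|\zeta_j\bar\Phi+\bar\zeta_j\Phi\big|+o(1).
$$

Now $\mathcal G/R$ is a bounded real multilinear form in the $\zeta_j$. Every limit point has the same square as $\prod_j(\zeta_j\bar\Phi+\bar\zeta_j\Phi)$, and so equals it up to one overall sign. Comparing coefficients with $\sum_js_j=0$ gives $G_s/R=\pm A^p+o(1)$.

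Finally, $A$ has a positive minimum on $[0,t_0]$ and $G_s/R$ is continuous in $t$. For large $d$ the sign therefore cannot change with time. At $t=0$ we have $G_s/R=n^p$, so the sign is positive. This proves Eq. (3).

***The approach to the GGE.*** We interpolate between Gaussian states, as in Ref. [18], and use particle-number conservation to remove the first-order term. Let $\omega^\lambda$ have contractions $C$ and $\lambda B_t$. For $|\lambda|\le1$ it is a state, since its covariance is a convex combination of that of $\omega_t$ and that of a phase rotation of $\omega_t$.

Let $B_I$ be the operator with kernel $B_t(x-y)$ on $I$, and $\|B_I\|_1$ its ordinary trace norm. On $I$, the $\lambda$-derivative of $J$ has an antisymmetric normal form with orthonormal pairs $h_a,h_a'$ and weights $\delta_a\ge0$, where $\sum_a\delta_a=2\|B_I\|_1$. Differentiating Wick's theorem for an even polynomial $X$ in the fields on $I$ gives

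$$
\frac{d}{d\lambda}\omega^\lambda(X)=i\sum_a\delta_a\,\omega^\lambda(\partial_{h'_a}\partial_{h_a}X).
$$

Here $\partial_hX$ is half the graded commutator of $\gamma(h)$ with $X$, so $\|\partial_hX\|\le\|X\|$. The second derivative is therefore at most $4\|B_I\|_1^2\|X\|$ in modulus.

If $X$ conserves particle number, $\omega^\lambda(X)$ is even in $\lambda$. Such polynomials determine the trace distance, by the Kaplansky density theorem. Taylor's formula then yields

$$
\|\rho_I(t)-\rho_I^{\rm GGE}\|_1\le2\|B_I\|_1^2. \tag{19}
$$

To bound $B_I$, write

$$
B_t(r)=\int\frac{dk}{2\pi}\frac{\kappa k\sin kr}{k^2+\kappa^2}\,e^{-2ik^2t}
$$

and rotate the contour to $k=e^{-i\pi/4}q$. No pole is crossed, and $|k^2+\kappa^2|\ge\kappa^2$ on the new contour. Center $I$ at the origin. The rank-two kernel $\sin kx\cos ky-\cos kx\sin ky$ has trace norm at most $|q|\ell^2e^{|q|\ell/\sqrt2}/\sqrt3$. Hence

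$$
\|B_I\|_1\le\frac{\ell^2}{2\sqrt3\,\pi\kappa}\int dq\,q^2e^{-2q^2t+|q|\ell/\sqrt2}.
$$

Rescaling $q$ by $\sqrt t$ and inserting this in Eq. (19) proves Eq. (6).

The same integral gives, uniformly for bounded $r$,

$$
B_t(r)=\alpha_t\,r\,[1+O(1/t)],\qquad|\alpha_t|^2=\frac1{128\pi\kappa^2t^3}. \tag{20}
$$

Let $f$ and $g$ be the normalized constant and centered linear functions on $I$. The observable $\psi^\dagger(f)\psi^\dagger(g)\psi(g)\psi(f)$ has norm one. It exceeds its GGE value by $|\omega_t(\psi(g)\psi(f))|^2$, which is asymptotic to a positive multiple of $t^{-3}$. The rate is therefore optimal. Equation (7) is derived in Appendix A.4.

***Conclusions.*** The quench from free to hard-core bosons passes through a family of algebraically ordered states whose exponent grows linearly in time. Each bounded region relaxes to the GGE as $t^{-3}$, while the far tail of the coherence remains a power law. The momentum distribution changes character at $t_*=(\pi^3/32)\,\hbar/E_F$, where $E_F$ is the Fermi energy at density $n$.

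Our results concern $c=\infty$ and distances small compared with $L$. The amplitude is given as a convergent spectral product. We have not determined its large-time behavior, or the crossover to exponential decay at $x\sim nt$. At finite $c$ the rapidity distribution decays as $k^{-4}$ [4], and the counting argument suggests that the logarithm is cut off. This agrees with the nonzero order parameter found numerically in Ref. [8], but we have not proved it.

## Appendix A: Limits and operator estimates

### A.1 Thermodynamic limit

The finite-$N$ correlations in Eq. (8) are bounded by $n^p$. By dominated convergence, the expectation of any number-conserving polynomial in compactly supported smeared fermion fields tends to its value in $\omega_0$. Since $\|\psi(f)\|=\|f\|$, this remains true for test functions $f_L$ that converge in $L^2$.

For smooth compactly supported $f$, free evolution on the ring is the periodization or antiperiodization of a Schwartz function. It therefore converges in $L^2$ to free evolution on the line. This proves convergence of the polynomials at any time, and also for fields taken at different times.

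Choose a finite-rank projector $\Pi$ in $L^2(I)$ with $\omega_t(N_I-N_\Pi)<\delta$, where $N_\Pi$ counts the fermions in its range. On the ring, $\langle N_I\rangle=n|I|$ exactly and $\langle N_\Pi\rangle$ converges, so the same inequality holds for large $L$.

The modes outside the range of $\Pi$ are then empty with probability at least $1-\delta$. Up to $O(\sqrt\delta)$ in trace norm, the reduced state is the product of their vacuum with a density matrix on a finite-dimensional Fock space, and that matrix converges. As $\delta$ is arbitrary, the reduced state converges in trace norm. Number-conserving bosonic and fermionic observables on $I$ coincide, because the strings outside $I$ cancel. This proves (i).

In the sectors with $N_I>2\,\mathrm{rank}\,\Pi$ we have $N_I\le2(N_I-N_\Pi)$, so these sectors contribute at most $2\delta$ to $\langle N_I\rangle$. Consequently $\langle\phi^\dagger(f)\phi(f)\rangle$ converges uniformly over normalized $f\in L^2(I)$.

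Take $f=\ell^{-1/2}e^{ikx}$ on $I=(0,\ell)$. By translation invariance, this expectation is at least $N_k\ell/L$, where $N_k$ is the bosonic occupation of the plane wave on the ring. Therefore

$$
\limsup_{L\to\infty}\max_k\frac{N_k}N\le\frac2{n\ell}\int_0^\ell|g_1(x,t)|\,dx .
$$

For $t>0$ the right side tends to zero as $\ell\to\infty$, by Eq. (4). Hence no mode is macroscopically occupied.

### A.2 The determinant formula

Since $\zeta\psi^\dagger(z)-\bar\zeta\psi(z)=-i\gamma(i\zeta\delta_z)$, Eq. (9) becomes

$$
\mathcal G=(-i)^p\,\omega_t\big(:\!\gamma(f_1)\cdots\gamma(f_{2p})\,e^{-2N_E}\!:\big).
$$

Replace the delta functions by narrow, disjoint bumps just outside $E$. The normal ordering can then be dropped, and the string is $(-1)^{N_E}$.

Let $\Pi$ project on the complex span of orthonormal functions $\varphi_1,\dots,\varphi_r$ in $L^2(E)$. Then

$$
(-1)^{N_\Pi}=\prod_{a=1}^r\big[-i\gamma(\varphi_a)\gamma(i\varphi_a)\big].
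$$

With this string in place of $(-1)^{N_E}$, Wick's theorem gives $\mathcal G$ as the Pfaffian of $(\cdot,J\,\cdot)$ on the vectors $f_j,\varphi_a,i\varphi_a$. Its fourth power is $\det(\mathcal J_\Pi^T\mathcal J_\Pi)$, where $\mathcal J_\Pi$ is the compression of $\mathcal J$.

Now let $\Pi$ increase to $P$. The expectation converges because $\omega_t(N_E-N_\Pi)\to0$. The operator $PKP$ is Hilbert–Schmidt, and its symmetric part $-2PCP$ is trace class. Hence $\mathcal J_\Pi^T\mathcal J_\Pi-1$ converges in trace norm, and the determinants converge [19].

Finally, shrink the bumps. The columns of $\beta$ converge in $L^2$ and the entries of $M$ converge. The series (9) converges as well, by dominated convergence. This proves Eq. (11).

### A.3 Decoupling of the endpoints

The logarithm in Eq. (17) reflects the fact that $H_+$ is not Hilbert–Schmidt for $t>0$. We therefore work in $S_4$. Regularized determinants are used in a similar way for Toeplitz operators in Ref. [20]. Below, $\|\cdot\|_r$ is the Schatten norm, and $c_1$ denotes constants depending only on $p$, $n$ and $t_0$.

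Both symbols of $K$ are $O(1/k)$ and have uniformly bounded derivatives for $t\le t_0$. Split $K=\sum_{\nu\ge0}K_\nu$ with a smooth even dyadic partition of unity, so that $K_\nu$ is supported on $|k|\asymp2^\nu\kappa$ for $\nu\ge1$. Then $\|K_\nu\|\le c_12^{-\nu}$. Each kernel $a_\nu(r)$ of $K_\nu$ satisfies

$$
\int|r||a_\nu|^2dr\le\frac1{2\pi}\|\hat a_\nu\|_{L^2}\|\hat a_\nu'\|_{L^2}\le c_1\,2^{-\nu/2}\,2^{\nu/2}=c_1 .
$$

Suppose $E$ is a half-line or a union of $p$ intervals. The set of $y\in E$ with $y+r\notin E$ has measure at most $p|r|$, so $\|(1-P)K_\nu P\|_2\le c_1$. The inequality $\|X\|_4^2\le\|X\|\,\|X\|_2$ now gives

$$
\|(1-P)K_\nu P\|_4\le c_1\,2^{-\nu/2}, \tag{21}
$$

independently of the endpoints.

The bounds (21) are summable. Up to a uniformly small error in $S_4$, we may therefore replace $K$ by a finite sum of the $K_\nu$, whose kernels are Schwartz functions depending continuously on $t$. This proves that $H_+\in S_4$ and that it is continuous in $t$.

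Let $\chi_j$ be the indicator of $|y-z_j|<d/2$, and let $H_j$ be the half-line operator placed at $z_j$. Then $\chi_jH_E\chi_j=\chi_jH_j\chi_j$. The kernels of

$$
H_E-\sum_j\chi_jH_j\chi_j\qquad\text{and}\qquad H_j-\chi_jH_j\chi_j
$$

connect only points at distance at least $d/2$. For Schwartz kernels, their Hilbert–Schmidt norms tend to zero as $d\to\infty$. By Eq. (21), they tend to zero in $S_4$ for the full $K$.

Hölder's inequality then shows that $H_E^TH_E$ differs by $o(1)$, in Hilbert–Schmidt norm, from an orthogonal sum of $2p$ blocks. After translation and reflection, each block tends to $H_+^TH_+$ in the same norm.

The ordered eigenvalues of two positive Hilbert–Schmidt operators differ in $\ell^2$ by at most their Hilbert–Schmidt distance (the Hoffman–Wielandt inequality). Together with the gap of $H_+^TH_+$ below $1$, this gives the stated splitting of the spectrum. The vectors $\chi_ju_j$ are orthogonal approximate eigenvectors. Projecting them on $\mathcal Z$ and orthonormalizing gives the $e_j$.

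On the remaining spectrum, the derivative of $\ln(1-\mu)+\mu$ is $O(\mu)$. Convergence in $\ell^2$ therefore implies $\prod(1-\mu)e^\mu\to D^{2p}$. All these estimates are uniform on $[0,t_0]$, by continuity and compactness.

### A.4 Late-time coefficient of the one-body density matrix

Set $\kappa=1$, so that $C(r)=\frac12e^{-|r|}$. Every term of Eq. (9) for $g_1$ contains equally many factors $B_t$ and $\bar B_t$. By Eq. (20) and Hadamard's inequality, up to $O(t^{-4})$ we need only the terms with at most one of each, and we may replace $B_t(y-y')$ by $\alpha_t(y-y')$.

Put $h_1(y)=1$ and $h_2(y)=y$. By Laplace expansion, the terms with one $B_t$ and one $\bar B_t$ equal $|\alpha_t|^2$ times the coefficient of $\epsilon_1\epsilon_2$ in the series with $B=0$ and with $C$ replaced by $C+\sum_a\epsilon_ah_a\otimes h_a$.

For $B=0$ the series is the determinant of

$$
\mathcal M=\begin{pmatrix}C(x)&C(\cdot)\\-2C(\cdot-x)&1-2C\end{pmatrix}\quad\text{on }\mathbb C\oplus L^2(0,x).
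$$

Every term with $q\ge1$ vanishes, because the row at $0$ is proportional to the row at the smallest $y_a$. Hence $\det\mathcal M=C(x)$, which is the GGE value.

The rank-two perturbation formula gives the required coefficient as $C(x)\det Q$, with

$$
Q_{ab}=\theta_b\,h_a(x)+\int_0^xh_a\,g_b\,dy,\qquad \mathcal M\binom{\theta_b}{g_b}=\binom{h_b(0)}{-2h_b}.
$$

Introduce $U=\theta\,C(\cdot-x)+C*g$. The two rows of the linear system say that $U(0)=h(0)$ and $g=2(U-h)$. Since $C$ is the Green function of $1-\partial^2$, we obtain on $(0,x)$

$$
U''+U=2h,\qquad U'(0)=U(0)=h(0),\qquad \theta=U(x)+U'(x).
$$

The solutions are $U_1=2-\cos y+\sin y$ and $U_2=2y-2\sin y$. They give

$$
\begin{aligned}
Q_{11}&=2x+4-2\cos x,\\
Q_{12}&=x^2+2x-2+2\cos x-2\sin x,\\
Q_{21}&=x^2+2x+2-2(1+x)\cos x+2\sin x,\\
Q_{22}&=\tfrac23x^3+2x^2+2x+2x\cos x-(2x+4)\sin x .
\end{aligned}
$$

Their determinant is $F(x)$. Restoring $\kappa$ proves Eq. (7).

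As a check, $C(x)F(x)=x^3/3+O(x^5)$. The leading term agrees with the $q=1$ term of Eq. (9), whose coefficient of $|\alpha_t|^2$ is $2\int_0^xy(x-y)\,dy$.

## References

[1] T. Kinoshita, T. Wenger, and D. S. Weiss, Nature **440**, 900 (2006); M. Gring *et al.*, Science **337**, 1318 (2012).

[2] M. Rigol, V. Dunjko, V. Yurovsky, and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).

[3] M. Kormos, M. Collura, and P. Calabrese, Phys. Rev. A **89**, 013609 (2014), arXiv:1307.2142.

[4] J. De Nardis, B. Wouters, M. Brockmann, and J.-S. Caux, Phys. Rev. A **89**, 033601 (2014).

[5] J. De Nardis, L. Piroli, and J.-S. Caux, arXiv:1505.03080.

[6] E. Granet and F. H. L. Essler, SciPost Phys. **11**, 068 (2021).

[7] D. X. Horváth and C. Rylands, arXiv:2312.02929.

[8] R. Senese and F. H. L. Essler, arXiv:2605.20065.

[9] J. De Nardis and J.-S. Caux, J. Stat. Mech. (2014) P12012, arXiv:1410.0620.

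[10] L. Piroli and P. Calabrese, arXiv:1705.06470.

[11] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[12] R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011).

[13] A. Lenard, J. Math. Phys. **7**, 1268 (1966).

[14] P. Calabrese, F. H. L. Essler, and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011).

[15] C. N. Yang, Phys. Rev. **85**, 808 (1952); E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[16] M. F. Atiyah and I. M. Singer, Publ. Math. IHÉS **37**, 5 (1969).

[17] X. Zhou, SIAM J. Math. Anal. **20**, 966 (1989).

[18] L. Bittel, A. A. Mele, J. Eisert, and L. Leone, arXiv:2409.17953.

[19] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).

[20] A. Böttcher, A. Karlovich, and B. Silbermann, arXiv:math/0612487.
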